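\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\Re{{\rm Re}\,}
\def\Im{{\rm Im}\,}
\def\dist{{\rm dist}}
\def\vt{\vartheta}
\def\eps{\varepsilon}

\begin{document}

\title[Exact growth thresholds for boundary uniqueness]{Exact growth thresholds in boundary uniqueness theorems for (sub-)harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact growth under which a harmonic or non-negative subharmonic function of two variables has zero boundary values, provided that it is small along a regular convex approach region at every boundary point. Smallness is meant in the weak, factorised sense of Borichev, Chill and Tomilov. For sectors we settle an endpoint question of these authors, and we replace the polynomial growth in their harmonic theorem by the optimal exponential growth. For tangential regions we close the gap in a theorem of Borichev and Tomilov. A non-sharp form of the harmonic theorem is proved in all dimensions.
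\end{abstract}

\maketitle

\section{Introduction}

A harmonic or non-negative subharmonic function on the unit disc $\D$ vanishes if it has limit zero at each point of the circle $\T$. When the limits are taken only along an approach region, this conclusion requires a bound on
$$
M_r(u):=\sup_{|z|=r}|u(z)|,
$$
and wider regions allow faster growth. For radial limits the right bound is $o((1-r)^{-2})$, by the work of Shapiro \cite{Sh} and Dahlberg \cite{Da}. For the Stolz angles
$$
\Omega_\theta(\xi):=\{z\in\D:|\arg(1-\bar\xi z)|\le\tfrac\pi2-\theta\},\qquad \xi\in\T,\quad 0<\theta<\tfrac\pi2,
$$
the sharp results are those of \cite{BC} and \cite{Wo}.

\begin{theorem}[Berman--Cohn, Wolf]\label{classical}
Suppose that $u(z)\to0$ as $z\to\xi$ in $\Omega_\theta(\xi)$, for every $\xi\in\T$. Then $u=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $u\ge0$ is subharmonic and $M_r(u)=o((1-r)^{-\pi/\theta})$;
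\item[(b)] $u$ is harmonic and $\log^+M_r(u)=o((1-r)^{-\pi/(2\theta)})$.
\end{itemize}
\end{theorem}

Motivated by the stability theory of operator semigroups, Borichev, Chill and Tomilov \cite{BCT} weakened the boundary condition to
\begin{equation}\label{discF}
|u|\le fg,\qquad \lim_{\Omega_\theta(\xi)\ni z\to\xi}f(z)=0\ \ (\xi\in\T),\qquad \sup_{r<1}\int_0^{2\pi}g(re^{it})\,dt<\infty,
\end{equation}
where $f,g\ge0$. In exchange they had to assume slower growth.

\begin{theorem}[Borichev--Chill--Tomilov]\label{bct}
Suppose that \eqref{discF} holds with $f$ lower semicontinuous, and that $M_r(u)=O((1-r)^{-m})$. Then $u=0$ if $u\ge0$ is subharmonic and $m<\pi/\theta$, or if $u$ is harmonic and $m$ is arbitrary.
\end{theorem}

In \cite[Remark 2.2]{BCT} it is left open whether the subharmonic result extends to the endpoint. We show that it does, and that the factor $g$ costs nothing in the harmonic case either.

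\begin{theorem}[Uniqueness principle]\label{disc}
Both parts of Theorem \ref{classical} remain true when the boundary condition is replaced by \eqref{discF}. No regularity of $f$ is needed.
\end{theorem}

This is a special case of our main theorems, which concern general convex approach regions. Borichev and Tomilov \cite{BT} asked how the critical growth of a harmonic function depends on the region, and gave a partial answer for $g=1$. For regions modelled on $\{|x|\le y^\gamma\}$, $0<\gamma<1$, they proved uniqueness when $\log^+\log^+M_r(u)=o((1-r)^{\gamma-1})$. They also gave counterexamples with $\log^+\log^+M_r(u)\le k(1-r)^{\gamma-1}$ for some $k=k(\gamma)$. So the critical growth was known up to a constant factor in the \emph{second} logarithm. For the same region in the half-plane we obtain the exact conditions
\begin{equation}\label{power}
\begin{aligned}
\sup_x u(x+iy)&=o\Big(y^{1-\gamma}\exp\frac{\pi\gamma\, y^{\gamma-1}}{1-\gamma}\Big)&&\text{(subharmonic $u$)},\\
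\sup_x\log^+|u(x+iy)|&=o\Big(y^{1-\gamma}\exp\frac{\pi\gamma\, y^{\gamma-1}}{2(1-\gamma)}\Big)&&\text{(harmonic $u$)}.
\end{aligned}
\end{equation}
They are valid with the factor $g$ present, and ``$o$'' cannot be replaced by ``$O$'' even for $g=1$. To our knowledge, the exact thresholds for tangential regions are new also in the case $g=1$.

Section \ref{results} states the main theorems, an extension to higher dimensions, and a Phragm\'en--Lindel\"of principle for horns. The proofs occupy Sections \ref{pf1}--\ref{pf3}. Section \ref{apps} contains the applications, and the Appendix proves sharpness.

We follow the Baire category scheme that goes back to Wolf, in the form with integral means introduced in \cite{BCT}. The main additions are a translation argument in the horn between the region and the real axis, and explicit barriers on the complementary intervals of the singular set. The former plays the part that Domar's $\log\log$ estimate \cite{Do} plays in \cite{BT}, but loses only a constant factor. For the related problem of the exact majorant in the $\log\log$ theorem, see \cite{MS}.

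\section{Boundary behaviour along convex approach regions}\label{results}

Let $R:=(-1,1)^n\times(0,1)$, with points $z=(x,y)$. We identify $\R^n$ with $\{y=0\}$, and write $z=x+iy$ when $n=1$.

Call $\vt:(0,\infty)\to(0,\frac\pi2)$ \emph{admissible} if it is non-decreasing and constant on $[1,\infty)$, if $y^{-A}\vt(y)$ is non-increasing for some $A>0$, and if $\int_0^1dy/\vt(y)<\infty$. Put
$$
X(y):=\int_0^y\cot\vt(t)\,dt,\qquad \Gamma_\vt:=\{(x,y):y>0,\ |x|<X(y)\}.
$$
Thus $\Gamma_\vt$ is the convex region whose boundary at height $y$ makes the angle $\vt(y)$ with the horizontal. For constant $\vt=\theta$ it is a sector (a cone if $n>1$), denoted by $\Sigma_\theta$. The thresholds are
$$
W_p(y):=\vt(y)\lambda(y)^p\quad(p=1,2),\qquad\text{where}\quad \lambda(y):=\exp\Big(\frac\pi2\int_y^1\frac{dt}{t\,\vt(t)}\Big).
$$

We say that $u$ satisfies \emph{condition $(F_\vt)$} if there are $f,g:R\to[0,\infty)$, with $g(\cdot,y)$ measurable for every $y$, such that
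\begin{itemize}
\item[(i)] $|u|\le fg$ on $R$;
\item[(ii)] for every $\alpha\in(-1,1)^n$, the function $f$ stays bounded as $z\to\alpha$ in $\alpha+\Gamma_\vt$, and tends to $0$ as $z\to\alpha$ in $\alpha+\Sigma_\varphi$ for some $\varphi=\varphi(\alpha)<\frac\pi2$;
\item[(iii)] $\sup_{0<y<1}\int_{(-1,1)^n}g(x,y)\,dx<\infty$.
\end{itemize}
In particular, (ii) holds if $f$ tends to $0$ along each $\alpha+\Gamma_\vt$.

\begin{theorem}\label{sub}
Let $n=1$ and let $\vt$ be admissible. Let $u\ge0$ be subharmonic on $R$ and satisfy $(F_\vt)$. If
$$
\sup_{|x|<1}u(x+iy)=o(W_2(y)),\qquad y\to0+,
$$
then $u$ has unrestricted limit $0$ at every point of $(-1,1)$.
\end{theorem}

Harmonic functions may grow exponentially faster.

\begin{theorem}\label{harm}
Let $n=1$ and let $\vt$ be admissible. Let $u$ be harmonic on $R$ and satisfy $(F_\vt)$. If
$$
\sup_{|x|<1}\log^+|u(x+iy)|=o(W_1(y)),\qquad y\to0+,
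$$
then $u$ has unrestricted limit $0$ at every point of $(-1,1)$.
\end{theorem}

\begin{remark}
For every admissible $\vt$ and every $\eps>0$, both theorems become false if $o(W_p)$ is replaced by $\eps W_p$; see Example \ref{ex}.

For $\vt=\theta$ we have $W_2(y)=\theta y^{-\pi/\theta}$ and $W_1(y)=\theta y^{-\pi/(2\theta)}$. So the theorems contain \cite[Theorems 2.1 and 2.3]{BCT}. For $X(y)=y^\gamma$ we have $\cot\vt(y)=\gamma y^{\gamma-1}$ and $1/\vt=\cot\vt+O(\vt)$, which gives \eqref{power}.
\end{remark}

\begin{remark}
For $g=1$ there are also uniqueness theorems for regions thinner than sectors \cite{Sh,Da,BT}. They have no analogue for general $g$. Indeed, let $P$ be the Poisson kernel and let $1\ge\eta(y)\to0+$. Put $f=\sqrt{\eta(y)}$ on $\{|x|<\eta(y)y\}$, put $f=\min\{1,\sqrt P\}$ elsewhere, and let $g=P/f$. Then (i) and (iii) hold for $u=P$, and $f\to0$ along every real translate of $\{|x|<\eta(y)y\}$.
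\end{remark}

The harmonic theorem survives in higher dimensions.

\begin{theorem}\label{high}
For all $n\ge1$ and $\theta\in(0,\frac\pi2)$ there is $\rho=\rho(n,\theta)>0$ with the following property. If $u$ is harmonic on $R$, satisfies $(F_\theta)$, and
$$
\sup_x\log^+|u(x,y)|=O(y^{-\rho}),\qquad y\to0+,
$$
then $u$ has unrestricted limit $0$ at every point of $(-1,1)^n$.
\end{theorem}

In particular, polynomial growth suffices for every aperture and in every dimension. The planar example shows that $\rho<\pi/(2\theta)$ is necessary. We do not determine the best exponent for $n\ge2$.

The growth assumptions of Theorems \ref{sub} and \ref{harm} enter through the following statement. It concerns the horn
$$
D:=\{x+iy:x>X(|y|)\}=\{x+iy:x>0,\ |y|<h(x)\},\qquad h:=X^{-1}.
$$

\begin{proposition}\label{PL}
Let $\vt$ be admissible, and let $U=\{|z|<r_0,\ x>0\}$.
\begin{itemize}
\item[(a)] Let $v\ge0$ be subharmonic in $U\cap\{y>0\}$, with limit $0$ at each point of $U\cap\R$. If $v=O(y^{-2})$ on $\partial D$ near $0$ and $\sup_xv(x+iy)=o(W_2(y))$, then $v(z)=O(h(x)^{-2})$ as $z\to0$ in $D\cap\{y>0\}$.
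\item[(b)] Let $F$ be analytic in $U$ and let $N\in\mathbb N$. If $F=O(|y|^{-N})$ on $\partial D$ near $0$ and $\sup_x\log^+|F(x+iy)|=o(W_1(|y|))$, then $F(z)=O(h(x)^{-N})$ as $z\to0$ in $D$.
\end{itemize}
\end{proposition}

\section{Proof of Theorems \ref{sub} and \ref{harm}}\label{pf1}

The letters $C,c$ stand for positive constants, and $a\asymp b$ means $cb\le a\le Cb$. Harmonic functions may be taken real. Put $\theta_1:=\vt(1)$, so that $\Sigma_{\theta_1}\subset\Gamma_\vt$.

Admissibility gives $\vt(2y)\le C\vt(y)$. For $y\le1$ it also gives $y/\vt(y)\le\int_0^ydt/\vt(t)\le C$ and $\lambda(y)\ge y^{-\pi/(2\theta_1)}$. Consequently,
\begin{equation}\label{Wfacts}
\begin{gathered}
\log(1/y)=o(W_1(y))\quad\text{as }y\to0+,\\
W_p(y')\asymp W_p(y)\quad\text{if }|y'-y|\le\min\{y/2,\,Cy\vt(y)\}.
\end{gathered}
\end{equation}
The second relation applies in particular when $|y'-y|\le y^2$ and $y\le\frac12$.

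We begin with two lemmas, valid for all $n$. In both, $|u|$ is subharmonic on $R$ and $u$ satisfies $(F_\vt)$. Let $S$ be the set of those $\alpha\in(-1,1)^n$ that have no neighbourhood in $\R^n$ at each point of which $u$ has limit $0$. This set is relatively closed, and our aim is to prove that it is empty.

\begin{lemma}\label{baire}
If $S\ne\emptyset$, there are an open ball $B\subset(-1,1)^n$ meeting $S$ and $y_0>0$ such that
$$
\int_{\{x\in(-1,1)^n:\ \dist(x,S\cap B)<X(y)\}}|u(x,y)|\,dx\le C,\qquad 0<y<y_0.
$$
\end{lemma}

\begin{proof}
Let $S_N$ consist of those $\alpha\in S$ for which $f\le N$ on $R\cap(\alpha+\Gamma_\vt)\cap\{y<1/N\}$. Since $\Gamma_\vt$ is open, $S_N$ is closed in $S$ for an arbitrary function $f$. By (ii), $S=\bigcup_NS_N$. Baire's theorem gives $B$ and $N$ with $\emptyset\ne S\cap B\subset S_N$. Now apply (i) and (iii).
\end{proof}

The next lemma adapts Step 4 in the proof of \cite[Theorem 2.1]{BCT}.

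\begin{lemma}\label{measure}
Let $B\subset(-1,1)^n$ be an open ball and let $0<b<1$. If
$$\sup_{0<y<b}\int_B|u(x,y)|\,dx<\infty,$$
then $S\cap B=\emptyset$.
\end{lemma}

\begin{proof}
Put $v=|u|$. Fix an open ball $B'$ with $\overline{B'}\subset B$. Take $\chi\in C_c^\infty(B\times(-b,b))$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{B'}\times[0,b/2]$. Let $z=(x,y)\in B'\times(\eps,b/2)$. Let $G$ be the Green function of the half-space $\{y'>\eps\}$ with pole $z$, and let $P_y$ be the Poisson kernel. Then
$$
v(z)\le \big(P_{y-\eps}*(\chi v)(\cdot,\eps)\big)(x)+\int_{\{y'>\eps\}}v\,(2\nabla\chi\cdot\nabla G+G\Delta\chi).
$$
For smooth $v$ this follows from Green's formula for $\chi v$, the inequality $\chi\Delta v\ge0$, and an integration by parts. The general case follows by decreasing smooth approximation. On the support of $\nabla\chi$ we have $G+|\nabla G|\le Cy$, and $v$ is integrable on $B\times(0,b)$. So the last integral is at most $Cy$, uniformly in $\eps$.

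Choose $\eps_j\to0$ such that $(\chi v)(\cdot,\eps_j)$ converges weak$^*$ to a finite measure $\mu\ge0$. We obtain
\begin{equation}\label{major}
v(x,y)\le (P_y*\mu)(x)+Cy\qquad\text{on }B'\times(0,b/2).
\end{equation}
The functions $P_{\eps_j}*\mu+C\eps_j-v(\cdot,\eps_j)$ are non-negative on $B'$ and tend to $0$ against $C_c(B')$. Hence they tend to $0$ in $L^1_{\rm loc}(B')$.

Fix a compact set $K\subset B'$. Let $K_{k,l,N}$ be the compact set of $\alpha\in K$ such that $f\le1/l$ at all points of $R$ with $|x-\alpha|<y/k$ and $y<1/N$. Let $V_j$ be its $(\eps_j/k)$-neighbourhood in $\R^n$. With $c_k:=\int_{|x|<1/k}P_1(x)\,dx>0$, conditions (i) and (iii) give
$$
c_k\,\mu(K_{k,l,N})\le\int_{V_j}P_{\eps_j}*\mu\le\int_{V_j}v(\cdot,\eps_j)+o(1)\le\frac Cl+o(1).
$$
The sets $K_{k,l,N}$ increase with $N$, so $\mu(\bigcap_l\bigcup_NK_{k,l,N})=0$ for each $k$. By (ii), these null sets cover $K$. Thus $\mu(B')=0$, and \eqref{major} shows that $v$ has limit $0$ at each point of $B'$.
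\end{proof}

\begin{proof}[Proof of Theorems \ref{sub} and \ref{harm}]
Suppose that $S\ne\emptyset$, and fix $\theta_2\in(\theta_1,\frac\pi2)$.

{\bf Step 1: Localisation.} Take $B$ and $y_0$ from Lemma \ref{baire}. Choose a compact interval $J\subset B$ with a point of $S$ in its interior. We take it so short that $y_1:=2|J|\tan\theta_2<\min\{y_0,1\}$ and the closed $X(y_1)$-neighbourhood of $J$ lies in $(-1,1)$. Put $E:=(S\cap J)\cup\partial J$. If an endpoint of $J$ is not in $S$, then $u$ is bounded near it. Therefore
\begin{equation}\label{L1}
\int_{\{\dist(x,E)<X(y)\}}|u(x+iy)|\,dx\le C,\qquad0<y\le y_1.
\end{equation}
Let $I_k=(a_k,b_k)$ be the components of $J\setminus E$. The function $u$ has limit $0$ at each of their points.

By \eqref{L1} and the mean value inequality, if the disc $B(z,r)$ lies in $(E+\Gamma_\vt)\cap\{y<y_1\}$, then
\begin{equation}\label{mv}
|u(z)|\le C/r,\quad\text{and in the harmonic case}\quad|\nabla u(z)|\le C/r^2.
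\end{equation}

{\bf Step 2: A slightly smaller region.} Fix $k$ and translate so that $a_k=0$. Put $\tilde\vt(y):=(1+\eps\min\{y,1\})\vt(y)$, where $\eps>0$ and $(1+\eps)\theta_1<\frac\pi2$. This function is admissible, and we mark the associated objects with a tilde. Since
$$
0\le\int_0^1\Big(\frac1{\vt(t)}-\frac1{\tilde\vt(t)}\Big)\frac{dt}t\le\eps\int_0^1\frac{dt}{\vt(t)}<\infty,
$$
we have $\tilde W_p\asymp W_p$. Moreover, for $y\le1$,
$$
X(y)-\tilde X(y)\ge\int_0^y\frac{\tilde\vt-\vt}{\tilde\vt^2}\,dt\ge\frac{cy^2}{\vt(y)},
$$
while $X'\le C/\vt(y)$ on $[y/2,2y]$. Hence there is $c'>0$ such that $B(z,c'y^2)\subset\Gamma_\vt$ whenever $|x|\le\tilde X(y)$ and $0<y\le1$. By \eqref{mv}, on the closure of $\Gamma_{\tilde\vt}$ near $0$,
\begin{equation}\label{inner}
u=O(y^{-2}),\quad\text{and in the harmonic case}\quad\nabla u=O(y^{-4}).
\end{equation}

{\bf Step 3: The endpoints.} We claim that
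\begin{equation}\label{corner}
u(z)=O(|z|^{-2})\qquad\text{as }z\to0,\quad0<\arg z<\theta_2.
\end{equation}

Let $u$ be as in Theorem \ref{sub}. By \eqref{inner}, Proposition \ref{PL}(a) applies with $\tilde\vt$. It gives $u=O(\tilde h(x)^{-2})=O(y^{-2})$ in the upper half of $\tilde D$ near $0$. Together with \eqref{inner}, this shows that $u=O(y^{-2})$ in the whole first quadrant near $0$. Since $2<\pi/\theta_2$, we may apply Proposition \ref{PL}(a) again, now with the constant angle $\theta_2$. This gives \eqref{corner}.

Let $u$ be as in Theorem \ref{harm}. Extend it across $I_k$ as an odd function of $y$. Then $F:=u_x-iu_y$ is analytic in a half-disc $U$, and $|F(\bar z)|=|F(z)|$. The gradient estimate on the discs $B(z,y^2)$ and \eqref{Wfacts} give $\sup_x\log^+|F|=o(W_1(|y|))$. By \eqref{inner} and Proposition \ref{PL}(b), applied with $\tilde\vt$ and $N=4$, we have $F=O(|y|^{-4})$ in $U$ near $0$. On the rays $\arg z=\pm\theta_2$, \eqref{mv} gives $F=O(|y|^{-2})$. Proposition \ref{PL}(b), applied with the constant angle $\theta_2$ and $N=2$, now yields $F=O(|z|^{-2})$ between these rays. Integrating vertically from the real axis, we get $u=O(|z|^{-1})$, and hence \eqref{corner}.

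The symmetric estimate holds at $b_k$. The constants in this step may depend on $k$. Those in the next step do not.

{\bf Step 4: Summation over the intervals.} Consider the triangles
$$
T_k:=\{x+iy:x\in I_k,\ 0<y<\dist(x,E)\tan\theta_2\}.
$$
For dyadic $r$, let $m_k(r)$ be the supremum of $|u|$ over the points of $\partial T_k$ with $r/2<y\le r$. Put $m_k(r)=0$ if there are no such points. For a small constant $c$, the disc of radius $cr$ about any such point lies in $(E+\Sigma_{\theta_1})\cap\{y<y_1\}$ and projects into $I_k$. For fixed $r$, discs belonging to different $k$ are therefore disjoint. The mean value inequality and \eqref{L1} give
\begin{equation}\label{summ}
\sum_km_k(r)\le C/r.
\end{equation}

The functions
$$
H_r(z):=\Im\frac{-r^2}{(z+r)^2}=\frac{2r^2(x+r)y}{|z+r|^4}
$$
are harmonic and non-negative on the closed first quadrant. We have $H_r\ge c$ on $\{\arg z=\theta_2,\ r/2\le y\le r\}$, and
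\begin{equation}\label{Hint}
\int_0^\infty H_r(x+iy)\,dx=\frac{r^2y}{r^2+y^2}.
\end{equation}
Put
$$
V_k(z):=\sum_rm_k(r)\big(H_r(z-a_k)+H_r(b_k-\bar z)\big).
$$
Since $m_k(r)H_r(z)\le Cr|z|^{-2}$, the series converges locally uniformly on $\overline{T_k}\setminus\{a_k,b_k\}$. Thus $V_k\ge0$ is harmonic in $T_k$, and $|u|\le CV_k$ on $\partial T_k\setminus\{a_k,b_k\}$. The angles of $T_k$ at $a_k$ and $b_k$ equal $\theta_2<\frac\pi2$. By \eqref{corner} and the classical Phragm\'en--Lindel\"of theorem, $|u|\le CV_k$ throughout $T_k$. Now \eqref{summ} and \eqref{Hint} give
$$
\sum_k\int_{\{x:\ x+iy\in T_k\}}|u(x+iy)|\,dx\le C\sum_{r\ \rm dyadic}\frac{ry}{r^2+y^2}\le C .
$$

{\bf Step 5: Conclusion.} If $x\in J$ and $x+iy$ lies in no $T_k$, then $\dist(x,E)\le y\cot\theta_2<X(y)$. So \eqref{L1} and Step 4 show that $\int_J|u(x+iy)|\,dx\le C$ for $0<y<y_1$. By Lemma \ref{measure}, the interior of $J$ does not meet $S$. This contradicts the choice of $J$.
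\end{proof}

\section{Proof of Proposition \ref{PL}}\label{pf2}

Let $\Phi$ map the strip $\Pi:=\{w=s+i\tau:|\tau|<\frac\pi2\}$ conformally onto $D$, in such a way that it is real on $\R$ and $\Phi(-\infty)=0$, $\Phi(+\infty)=\infty$. Away from $0$, the curve $\partial D$ is locally $C^{1,1}$. By Kellogg's theorem \cite[Chapter II]{GM}, $\Phi'$ extends continuously and without zeros to $\overline\Pi$. Put
$$
Y(s):=\Im\Phi(s+\tfrac{i\pi}2),\qquad\Theta(s):=\vt(Y(s)).
$$
We need an estimate of Ahlfors--Warschawski type (compare \cite{Wa}) with a bounded error.

\begin{lemma}\label{conf}
Uniformly for $s\in\R$ and $0\le\tau\le\frac\pi2$,
$$
0\le\arg\Phi'(s+i\tau)\le\theta_1,\qquad|\Phi'(s+i\tau)|\asymp Y(s),\qquad\lambda(Y(s))\asymp e^{-s}.
$$
\end{lemma}

\begin{proof}
The positive harmonic function $\Re\Phi$ tends to $0$ at $-\infty$. So it is the Poisson integral of its boundary values $X(Y(s))$, plus $ae^s\cos\tau$ with $a\ge0$. Both terms are non-decreasing in $s$, whence $\Re\Phi'\ge0$. Therefore $\arg\Phi'$ is the \emph{bounded} harmonic function with boundary values $\pm\Theta(s)$ on $\tau=\pm\frac\pi2$. It vanishes on $\R$, and the first assertion follows.

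Comparing imaginary parts on $\partial\Pi$, we also obtain the Schwarz--Christoffel formula
$$
\log\Phi'(w)=c_0+\frac2\pi\Theta(-\infty)w+\frac1\pi\int_\R\log\frac{1+e^{2(w-t)}}{1+e^{-2t}}\,d\Theta(t),\qquad c_0\in\R .
$$
Here $\Theta$ is non-decreasing, bounded and locally Lipschitz. For $t\le s$, write $\log(1+e^{2(w-t)})=2(w-t)+\log(1+e^{-2(w-t)})$. On $\overline\Pi$ this gives
$$
\log\Phi'(s+i\tau)=b(s)+\frac{2i\tau}\pi\Theta(s)+Q(s,\tau),
$$
where $b(s)$ is real and
$$
Q(s,\tau):=\frac1\pi\int_\R\log\big(1+e^{-2|s-t|+2i\tau\,{\rm sgn}(t-s)}\big)\,d\Theta(t).
$$
Let $k(t):=-\frac1\pi\log(1-e^{-2|t|})$ and $\eta:=k*d\Theta$. Then $k$ and $\eta$ belong to $L^1(\R)$, and
$$
|Q(s,\tau)|\le\eta(s),\qquad Q(s,\tfrac\pi2)=-\eta(s),\qquad\Re Q(s,\tau)\ge0\ \text{ for }|\tau|\le\tfrac\pi4.
$$
It follows that
\begin{equation}\label{YY}
Y(s)=\int_0^{\pi/2}\Re\Phi'(s+i\tau)\,d\tau\ge ce^{b(s)},\qquad Y'(s)=e^{b(s)-\eta(s)}\sin\Theta(s).
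\end{equation}
So $\log Y$ is Lipschitz. By admissibility, $\log\vt$ is a Lipschitz function of $\log y$. Hence $\Theta$ is Lipschitz on $\R$, and $\eta$ is bounded. We conclude that $|\Phi'|\asymp e^{b}\asymp Y$.

Finally, \eqref{YY} now gives
$$
Y=e^b\Big(\frac{\pi\sin\Theta}{2\Theta}+O(\eta)\Big),\qquad\text{and so}\qquad\frac{\pi Y'}{2Y\Theta}=1+O(\eta).
$$
Since $\eta\in L^1(\R)$, integration yields $\log\lambda(Y(s))=-s+O(1)$.
\end{proof}

If $z=x+iy=\Phi(s+i(\frac\pi2-\delta))$ with $0\le\delta\le\frac\pi2$, then integrating $\Phi'$ in $\tau$ gives
\begin{equation}\label{height}
Y(s)-y\asymp\delta Y(s),\qquad h(x)\le CY(s).
\end{equation}
For the second estimate, note that $x\le X(Y(s))+CY(s)$ and that $h$ is Lipschitz. Define harmonic functions on $D$ by
$$
K_1(\Phi(w)):=e^{-s}\cos\tau,\qquad K_2(\Phi(w)):=e^{-2s}\sin2\tau.
$$
At the point $z$ just considered, $K_p(z)=e^{-ps}\sin p\delta$.

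\begin{proof}[Proof of Proposition \ref{PL}]
In case (a), let $p=2$ and $\Pi_2:=\Pi\cap\{\tau>0\}$, and put $v=0$ on $U\cap\R$. In case (b), let $p=1$, $\Pi_1:=\Pi$ and $v:=\log^+|F|$. In both cases $\Pi_p$ has width $\pi/p$, and $K_p>0$ on $\Phi(\Pi_p)$.

{\bf Step 1: A layer along the boundary.} Fix a small constant $c_1>0$. If $\frac\pi2-|\tau|\le c_1\Theta(s)$, then \eqref{height}, \eqref{Wfacts} and Lemma \ref{conf} show that the point $z=\Phi(s+i\tau)$ satisfies
\begin{equation}\label{layer}
W_p(|y|)\asymp W_p(Y(s))\asymp\Theta(s)e^{-ps}.
\end{equation}
On the inner edge of this layer, where $\frac\pi2-|\tau|=c_1\Theta(s)$ and $w\in\Pi_p$, we therefore have
\begin{equation}\label{edge}
W_p(|y|)\asymp K_p(z).
\end{equation}

{\bf Step 2: Translation.} We show that, uniformly in $\tau$,
\begin{equation}\label{littleo}
v(\Phi(s+i\tau))=o(e^{-ps}),\qquad s\to-\infty,\quad s+i\tau\in\Pi_p.
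\end{equation}
Given $\eps>0$, choose $s_0$ such that $|\Phi|<r_0/2$ for $s\le s_0$, and $v\le\eps W_p(|y|)$ for $0<|y|\le Y(s_0)$. Let
$$
G:=\Phi\big(\{w\in\Pi_p:s<s_0,\ |\tau|<\tfrac\pi2-c_1\Theta(s)\}\big).
$$
For $0<\sigma<r_0/4$, the set $\overline G+\sigma$ is compact in $U$. So $z\mapsto v(z+\sigma)$ is bounded above on $\overline G$.

Horizontal translation does not change $y$. Hence, by \eqref{edge}, $v(z+\sigma)\le C\eps K_p(z)$ on the part of $\partial G$ that comes from the inner edge. On the cross-cut $s=s_0$ we have $v(z+\sigma)\le A_\eps$, with $A_\eps\ge0$ independent of $\sigma$. In case (a), $v(z+\sigma)=0$ on the real part of $\partial G$. The maximum principle, with $0$ as an exceptional boundary point, gives
$$
v(z)\le C\eps K_p(z-\sigma)+A_\eps,\qquad z\in G+\sigma.
$$
Letting $\sigma\to0$, we get $v\le C\eps K_p+A_\eps\le C\eps e^{-ps}+A_\eps$ in $G$. In the layer itself, $v\le C\eps e^{-ps}$ by \eqref{layer}. The constant $C$ does not depend on $\eps$, so \eqref{littleo} follows.

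{\bf Step 3: Conclusion.} We use the classical Phragm\'en--Lindel\"of theorem for the half-strip $\Pi_p\cap\{s<s_0\}$. A subharmonic function there is non-positive if it is non-positive on the boundary and its positive part is $o(e^{-ps})$.

In case (a), Lemma \ref{conf} shows that the harmonic function $H:=\Re\big(e^{i\theta_1}(\Phi')^{-2}\big)$ satisfies $H\asymp Y(s)^{-2}$ on $\overline{\Pi_2}$. Apply the theorem to $v\circ\Phi-CH$ with $C$ large. It gives $v\circ\Phi\le CY(s)^{-2}$.

In case (b), apply it to $\log|(F\circ\Phi)(\Phi')^N|-C$, noting that $\Phi'$ is bounded for $s\le s_0$. It gives $|F\circ\Phi|\le CY(s)^{-N}$.

In both cases the second estimate in \eqref{height} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{high}}\label{pf3}

In place of conformal maps we use propagation of smallness. Let $\Omega\subset\R^{n+1}$ be a bounded domain, let $z\in\Omega$, and let $\omega\subset\Omega$ be a ball. There are $C$ and $\nu\in(0,1)$ such that every harmonic function $u$ on $\Omega$ satisfies
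\begin{equation}\label{three}
|u(z)|\le C\Big(\frac1{|\omega|}\int_\omega|u|\Big)^{\nu}\Big(\frac1{|\Omega|}\int_\Omega|u|\Big)^{1-\nu}.
\end{equation}
The constants are unchanged under similarities. The version with supremum norms is proved in \cite{KM}, and \eqref{three} follows by applying it to smaller sets and using the mean value inequality. The idea of combining such inequalities with Domar's argument is due to Logunov and Papazov \cite{LP}.

\begin{proof}[Proof of Theorem \ref{high}]
The exponent $\rho$ will be fixed in Step 3. Suppose that $S\ne\emptyset$. Put $\kappa:=\tan\theta$. We apply Lemma \ref{baire}, translate, dilate, and extend $u$ as an odd function of $y$. This reduces us to the following situation. We have $0\in E:=S\cap\{|x|\le3\}$. The function $u$ is harmonic in $\{|x|<3,\ |y|<3\}\setminus E$ and satisfies $\log^+|u|\le C|y|^{-\rho}$ there. Finally,
\begin{equation}\label{cones}
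\int_{\{|x|<3,\ \kappa\,\dist(x,E)<y\}}|u(x,y)|\,dx\le C,\qquad0<y<3.
\end{equation}
Write $d(z):=\dist(z,E)$ for $z\in\R^{n+1}$.

{\bf Step 1: An a priori bound.} We claim that
\begin{equation}\label{apriori}
\log^+|u(z)|\le Cd(z)^{-\rho}\qquad\text{for }|x|\le2,\ |y|\le2,\ z\notin E.
\end{equation}
Let $\mathcal B:=B(z,d(z)/4)$, let $\delta(\zeta):=\dist(\zeta,\partial\mathcal B)\le1$, and put $N:=\sup_{\mathcal B}\delta^\rho\log^+|u|<\infty$. For $\zeta\in\mathcal B$ and $0<\eps<1$, the ball $B(\zeta,\eps\delta(\zeta))$ contains a ball of one quarter of its radius, centred at half the radius from $\zeta$, on which $|y|\ge\eps\delta(\zeta)/4$. Applying \eqref{three} to these two balls, we get
$$
N\le C\eps^{-\rho}+(1-\nu_0)(1-\eps)^{-\rho}N,
$$
where $\nu_0>0$ depends only on $n$. For small $\eps$ this gives $N\le C$, which implies \eqref{apriori}.

{\bf Step 2: A recursive inequality.} For dyadic $r\le1$ and $0<t\le2$, put
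$$
A(r,t):=\{z:|x|<t,\ r<d(z)\le2r\},\qquad I(r,t):=\frac1r\int_{A(r,t)}|u|.
$$
Since $|A(r,t)|\le Cr$, estimate \eqref{apriori} gives
\begin{equation}\label{Iapriori}
\log I(r,t)\le C_1r^{-\rho}.
\end{equation}
Let $L:=3\kappa+1$, and fix an integer $\ell$ with $2^{\ell+1}\ge L+3$. Suppose that $2^\ell r\le1$ and $t+r\le2$.

For $z\in A(r,t)$ with $y\ge0$, put $z^*:=(x,y+Lr)$ and $\omega_z:=B(z^*,r/2)$. Let $\Omega_z$ be the $(r/2)$-neighbourhood of the segment $[z,z^*]$. The function $d$ increases along this segment, so
$$
\Omega_z\subset\bigcup_{j=-1}^\ell A(2^jr,t+r).
$$
At points $(x',y')$ of $\omega_z$ we have $\kappa\,\dist(x',E)<3\kappa r<y'<(L+3)r$. By \eqref{cones}, the integral of $|u|$ over the union of all the balls $\omega_z$ is at most $Cr$.

The triples $(z,\omega_z,\Omega_z)$ are all similar, so \eqref{three} holds for them with one exponent $\nu=\nu(n,\theta)$. Integrate it in $z$, and use H\"older's inequality, Fubini's theorem and the oddness of $u$. The result is
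\begin{equation}\label{rec}
I(r,t)\le C\max_{-1\le j\le\ell}I(2^jr,t+r)^{1-\nu}.
\end{equation}

{\bf Step 3: Iteration.} Fix $q\in(1,\frac1{1-\nu})$, and then $\rho>0$ with $2^\rho<q$. Both depend only on $n$ and $\theta$. We claim that
\begin{equation}\label{Ibound}
\sup_rI(r,1)<\infty.
\end{equation}
Otherwise $\log I(r_0,1)>A$ for some $r_0$, where $A$ is as large as we please. Put $t_0=1$. Using \eqref{rec}, we choose successively $r_{k+1}\ge r_k/2$ and $t_{k+1}=t_k+r_k$ such that $\log I(r_k,t_k)>q^kA$ for each $k$. At every stage, \eqref{Iapriori} forces
$$
r_k\le(C_1/A)^{1/\rho}q^{-k/\rho}.
$$
For large $A$ this guarantees $2^\ell r_k\le1$ and $t_k+r_k\le2$, so the construction never stops. But $r_k\ge2^{-k}r_0$ and $q^{1/\rho}>2$, a contradiction.

{\bf Step 4: Conclusion.} Fix $0<y<\frac14$. Consider those $x$ with $|x|<\frac14$ and $\kappa\,\dist(x,E)\ge y$. Group them according to the dyadic $r\in[y/2,\frac14]$ for which $r<d(x,y)\le2r$. On the segment from $(x,0)$ to $(x,y)$ we have $d>2cr$, where $c:=\frac12\cos\theta$. Since $u(x,0)=0$, the interior gradient estimate gives
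$$
|u(x,y)|\le Cyr^{-n-2}\int_{\{z':\ |x'-x|<cr,\ cr<d(z')<3r\}}|u|.
$$
By Fubini's theorem and \eqref{Ibound}, the integral of $|u(\cdot,y)|$ over one group is at most $Cy/r$. Summing over $r$ and adding \eqref{cones}, we obtain $\int_{|x|<1/4}|u(x,y)|\,dx\le C$. Lemma \ref{measure} now shows that $0\notin S$, a contradiction.
\end{proof}

\section{Applications}\label{apps}

\subsection{Uniqueness in the disc}

In the disc, as in \cite{BT}, a one-sided bound is enough for harmonic functions.

\begin{corollary}\label{cordisc}
Let $u$ be a real function on $\D$ such that $z\mapsto u(\xi e^{iz})$ satisfies $(F_\vt)$ for every $\xi\in\T$. Put $m(y):=\sup_{|\zeta|=e^{-y}}u^+(\zeta)$. Then $u=0$ if $u\ge0$ is subharmonic and $m=o(W_2)$, or if $u$ is harmonic and $\log^+m=o(W_1)$.
\end{corollary}

\begin{proof}
In the harmonic case, Harnack's inequality gives
$$|u(\zeta)|\le Cy^{-2}\big(m(y-y^2)+|u(0)|\big)\qquad\text{for }|\zeta|=e^{-y},\ y\le\tfrac12.$$
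By \eqref{Wfacts}, the growth condition of Theorem \ref{harm} holds. So Theorem \ref{sub} or Theorem \ref{harm} shows that $u$ has limit $0$ at each point of $\T$, and the maximum principle applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
Let $\vt(y):=\theta+\min\{Ay,\eps\}$, where $A\ge1>\eps>0$ and $\theta+\eps<\frac\pi2$. This function is admissible, and $W_p(y)\asymp y^{-p\pi/(2\theta)}$. For $z\in\Gamma_\vt$ near $0$ we have $|\arg z-\frac\pi2|\le\frac\pi2-\theta-cA|z|$, with $c=c(\theta)>0$. Also, $\arg(1-e^{iz})=\arg z-\frac\pi2+O(|z|)$. Hence, for large $A$, the map $z\mapsto\xi e^{iz}$ sends the part of $\Gamma_\vt$ near $0$ into $\Omega_\theta(\xi)$. Thus \eqref{discF} implies the hypothesis of Corollary \ref{cordisc}.
\end{proof}

\subsection{Analytic continuation}

The following criterion extends \cite[Theorem 5.4]{BCT}, where the region is a sector and the growth is polynomial.

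\begin{corollary}
Let $F$ be analytic on $\{|x|<1,\ 0<|y|<1\}$. If $u(z):=F(z)-F(\bar z)$ satisfies the hypotheses of Theorem \ref{harm} on $R$, then $F$ continues analytically across $(-1,1)$.
\end{corollary}

\begin{proof}
By Theorem \ref{harm} and reflection, $u$ is harmonic on the whole square and vanishes on $(-1,1)$. So $\partial u/\partial z$ is an analytic extension of $F'$. On each half of the square, $F$ differs by a constant from a fixed primitive of this extension. The two constants agree because $u=0$ on $(-1,1)$.
\end{proof}

\section{Appendix}

We show that Theorems \ref{sub} and \ref{harm} are exact for every admissible region, already with $f=|u|$ and $g=1$. The constructions follow the pattern of those in \cite{BC}, \cite[Appendix]{BCT} and \cite[Section 3]{BT}. The new point is the precise bound \eqref{KW}.

\begin{example}\label{ex}
Let $n=1$, let $\vt$ be admissible, and let $\eps>0$. There are a harmonic function $u_1$ and a subharmonic function $u_2\ge0$ on $R$ with the following properties. Both are unbounded near $0$. Both tend to $0$ along $\alpha+\Gamma_\vt$ for every $\alpha\in(-1,1)$. For all small $y$,
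$$
\log^+|u_1(x+iy)|\le\eps W_1(y),\qquad u_2(x+iy)\le\eps W_2(y).
$$
\end{example}

\begin{proof}
We use the notation of Section \ref{pf2}. First,
\begin{equation}\label{KW}
K_p(x+iy)\le CW_p(y),\qquad x+iy\in D,\quad y>0.
\end{equation}
Indeed, let $x+iy=\Phi(s+i(\frac\pi2-\delta))$ and $Y=Y(s)$. By \eqref{height}, $Y\ge(1+c\delta)y$, where we may take $c\le\frac12$. Since $\vt(2y)\le C\vt(y)$,
$$
\Big(\frac{\lambda(y)}{\lambda(Y)}\Big)^p\ge\log\frac{\lambda(y)}{\lambda(Y)}\ge\frac\pi2\int_y^{(1+c\delta)y}\frac{dt}{t\vt(t)}\ge\frac{c'\delta}{\vt(y)}.
$$
Thus $K_p\le p\delta e^{-ps}\le C\delta\lambda(Y)^p\le CW_p(y)$.

For $u_2$ we take a small multiple of the function equal to $K_2$ in $D\cap R$ and to $0$ in the rest of $R$.

To construct $u_1$, put $Z:=\exp(-\Phi^{-1})$ on $D$, so that $\Re Z=K_1>0$. For small $\eps'>0$, let
$$
G:=\exp(\eps'Z-Z^{1/2}).
$$
Near $0$, Lemma \ref{conf} gives $|Z|\asymp\lambda(Y)\ge1/Y$, and so $|Z'|\asymp|Z|/Y\le C|Z|^2$. On $\partial D$ we have $|G|=\exp(-|Z|^{1/2}/\sqrt2)$. Hence $G$, with $G(0):=0$, is Lipschitz on the curve $\gamma:=\partial D\cap\{x\le2\}$. Orient $\gamma$ with $D$ on its left, and put
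$$
\mathcal C(z):=\frac1{2\pi i}\int_\gamma\frac{G(\zeta)}{\zeta-z}\,d\zeta .
$$
The curve $\gamma$ consists of two $C^1$ arcs, and $G$ vanishes at their common endpoint. By the Plemelj--Privalov theorem \cite[Chapter 2]{Mu}, in $\{x<2\}$ the function $\mathcal C$ is continuous up to $\gamma$ from either side, has jump $G$, and has a limit at $0$.

Define $F:=G-\mathcal C$ in $D$ and $F:=-\mathcal C$ outside $\overline D$. Then $F$ extends analytically to $\{x<2\}\setminus\{0\}$. By symmetry, $F$ is real on the real axis and the limit of $\mathcal C$ at $0$ is real. Therefore $u_1:=\Im F$ has limit $0$ at each $\alpha\ne0$, and tends to $0$ as $z\to0$ in $\Gamma_\vt$.

By \eqref{KW}, $|u_1|\le C+\exp(C_2\eps'W_1(y))$ on $R$, with $C_2$ independent of $\eps'$. This gives the required bound when $\eps'$ is small. Finally, $F(x)\to\infty$ as $x\to0+$. If $u_1$ were bounded in $R$ near $0$, then by symmetry $\Im F$ would be bounded in a punctured disc about $0$, and the singularity of $F$ would be removable. So $u_1$ is unbounded near $0$.
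\end{proof}

\end{document}
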